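\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{\textsc{Remark}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\du}{\mathcal{D}_U}
\newcommand{\de}{\mathcal{D}_E}
\newcommand{\dl}{\mathcal{D}_\lambda}

\title{\textsc{A Short Proof of the Characterization of Strategy-Proof Probabilistic Social Choice Correspondences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{kks} characterized the unanimous and strategy-proof rules that select a lottery over sets of alternatives when agents rank sets by conditional expected utility. With arbitrary assessments, these rules are the random dictatorships. With equal probabilities, they are the random bi-dictatorships, unless there are three alternatives and at least four agents, in which case they are the coalition-weighted rules. We give one short, self-contained proof of all these statements. Passing to the lottery that a rule induces on alternatives, we obtain the tops-only property from the fact that two distinct lines through the origin meet only there. A single lemma on a change of top alternative then determines the rule. The proof uses neither induction on the size of the society nor any earlier dictatorship theorem. It also shows that one common non-uniform assessment is enough to force random dictatorship.
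\end{abstract}

\section{Introduction}

A group often settles on a shortlist and leaves the final choice to a later stage. \citet{bds} model this by giving each agent a utility function and a probability assessment on the alternatives, and letting her rank a set by her expected utility conditional on that set. Allowing all assessments gives the conditionally expected utility consistent (CEUC) domain $\du$. Allowing only the uniform one gives the equal-probability (CEUCEP) domain $\de$. A probabilistic social choice correspondence (PSCC) assigns a lottery over sets to every profile of such rankings.

\citet{kks}, henceforth KKS, determine all PSCCs on these two domains that are unanimous and strategy-proof in the sense of stochastic dominance. Table~\ref{tab} states their characterization, for $n\ge2$ agents and $m\ge3$ alternatives. Their proof treats the two domains separately. For $\du$ it uses induction on $n$, seven specially constructed types of preference, and the random dictatorship theorem of \citet{gibbard}. For $\de$ it begins with a theorem that the rule is tops-only and selects at most two top alternatives, whose long proof is placed in a supplementary file. Three further arguments then cover the three ranges of $m$ and $n$.

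\begin{table}[ht]
\centering
\caption{The unanimous and strategy-proof PSCCs}\label{tab}
\small
\begin{tabular}{|lllll|}
\hline
\textbf{Domain} & \textbf{Range} & \textbf{Rules} & \textbf{In KKS} & \textbf{Here}\\ \hline
$\du$ & all $m,n$ & random dictatorial & Theorem 1 & Theorem \ref{thm:du}\\
$\de$ & $n\le3$ or $m\ge4$ & random bi-dictatorial & Theorems 3, 5 & Theorem \ref{thm:bi}\\
$\de$ & $m=3$, $n\ge4$ & coalition-weighted (a larger class) & Theorem 4 & Theorem \ref{thm:cw}, Example \ref{ex}\\ \hline
\end{tabular}
\end{table}

We prove the whole table, together with the tops-only theorem, by a single argument. Fix one assessment $\lambda$ for all agents. The preferences are then the cells into which finitely many hyperplanes cut the space of utility functions. When an agent crosses a hyperplane, the induced lottery on alternatives jumps in the normal direction. This forces the jump to depend on the other agents only through the side of the hyperplane on which each of them lies. If the crossing does not change the agent's top, we may therefore give everybody that top, and unanimity shows that the jump is zero (Theorem~\ref{thm:tops}).

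It remains to see what happens when an agent's top changes from $a$ to $b$. Probability can move only among sets that are tied on the hyperplane $u(a)=u(b)$, and these ties are easy to list (Lemma~\ref{lem:switch}). It follows that the probability of selecting a subset of $B$ depends only on the coalition of agents whose tops lie in $B$ (Theorem~\ref{thm:v}). Every row of the table is a short consequence of this fact.

\subsection{Related Literature}

The deterministic characterizations, dictatorship on $\du$ and bi-dictatorship on $\de$, are due to \citet{bds}; bi-dictatorial rules appear earlier in \citet{feldman}. \citet{rodriguez} studies deterministic rules under a common assessment and obtains dictatorship when the assessment is generic. To our knowledge, KKS give the only earlier proof of the probabilistic characterization.\footnote{Our comparisons are with the text and appendices of that article. We have not consulted its supplementary file.}

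The idea of computing a two-agent difference in two ways comes from the analysis of adjacent swaps in \citet{gibbard}. It is stated explicitly by \citet[Lemma 1]{farace}, who combines it with unanimity for rules on rankings of alternatives. We apply it to the hyperplanes on which two \emph{sets} are tied, after passing from lotteries over sets to lotteries over alternatives. The latter form a cardinal decision scheme of the kind covered by the random dictatorship theorem of \citet{hylland}; see \citet{dps}. We do not use that theorem. Our scheme takes only finitely many values, and this permits a direct argument.

Several ingredients are adapted from KKS and proved afresh here. Lemma~\ref{lem:switch} is a version of their Lemma 4. They deduce it with the help of the restriction on the support of the rule, whereas we prove it first and deduce that restriction from it. The coalition function $v$ is theirs, and the proof of Theorem~\ref{thm:cw} condenses their calculation into one identity. The use of a bottom-ranked alternative in the proof of Theorem~\ref{thm:du} also has a counterpart in their appendix.

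\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:common} contains the argument shared by both domains. Sections~\ref{sec:du} and~\ref{sec:de} derive the characterizations on $\du$ and $\de$, and Section~\ref{sec:disc} comments on the proof.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of agents, let $A$ be a set of $m\ge3$ alternatives, and let $\A$ be the family of non-empty subsets of $A$. A \emph{utility function} is a vector $u\in\mathbb{R}^A$ with distinct coordinates. An \emph{assessment} is a probability vector $\lambda\in\mathbb{R}^A$ with positive coordinates. Write $e_x$ for the unit vector of $x\in A$, and for $X\in\A$ put
\[
\lambda(X)=\sum_{x\in X}\lambda(x),\qquad \pi_X=\sum_{x\in X}\frac{\lambda(x)}{\lambda(X)}\,e_x .
\]

\begin{definition}
The pair $(u,\lambda)$ induces the weak order $R$ on $\A$ in which $X\,R\,Y$ if and only if $u\cdot\pi_X\ge u\cdot\pi_Y$. The domain $\dl$ consists of the orders obtained from a fixed $\lambda$ as $u$ varies. The domain $\du$ is the union of all the $\dl$, and $\de$ is $\dl$ for the uniform assessment.
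\end{definition}

Each of these orders has a unique best set and a unique worst set, and both are singletons. We call their elements the \emph{top} $\tau(R)$ and the \emph{bottom} of $R$. At a profile $R_N$, let $N_B=\{i\in N:\tau(R_i)\in B\}$ for $B\subseteq A$, and let $N_x=N_{\{x\}}$.

A \textbf{PSCC} on a domain $\D\subseteq\du$ is a map $\varphi$ from $\D^n$ to the lotteries on $\A$. The probability of $X$ at $R_N$ is $\varphi_X(R_N)$. The PSCC is \textbf{unanimous} if $\varphi_{\{a\}}(R_N)=1$ whenever all agents have top $a$. It is \textbf{tops-only} if $\varphi(R_N)$ depends only on $(\tau(R_1),\dots,\tau(R_n))$.

\begin{definition}
A lottery $p$ \emph{dominates} $p'$ under $R$ if $p$ gives at least as much probability as $p'$ to every upper contour set $\{Y\in\A:Y\,R\,X\}$. A PSCC is \textbf{strategy-proof} if $\varphi(R_i,R_{-i})$ dominates $\varphi(R_i',R_{-i})$ under $R_i$, for all $i$, $R_i$, $R_i'$ and $R_{-i}$.
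\end{definition}

\begin{remark}\label{rem:sd}
Suppose $p$ dominates $p'$ under $R$, and $f:\A\to\mathbb{R}$ represents $R$. List the sets as $X_1,\dots,X_r$ from best to worst. Summation by parts gives
\[
\sum_X (p_X-p'_X)f(X)=\sum_{k<r}\bigl(f(X_k)-f(X_{k+1})\bigr)\sum_{l\le k}(p_{X_l}-p'_{X_l}),
\]
and each term of the outer sum on the right is non-negative. So $p$ has at least the expected utility of $p'$. If $R$ has no ties and the expected utilities are equal, then $p=p'$.
\end{remark}

\section{Unanimous and Strategy-proof PSCCs under a Common Assessment}\label{sec:common}

Throughout this section, $\lambda$ is an arbitrary assessment and $\varphi$ is a unanimous and strategy-proof PSCC on $\dl$. We let agents report utility functions in place of the orders that they induce.

A \emph{wall} is a hyperplane $\{u\in\mathbb{R}^A:u\cdot\pi_X=u\cdot\pi_Y\}$ with $X\ne Y$. Different pairs of sets may define the same wall. A vector on no wall is \emph{regular}. It is a utility function, since $\pi_{\{x\}}=e_x$, and its order on $\A$ has no ties. The connected components of the set of regular vectors are the \emph{chambers}. They are open, and the induced order is constant on each. Two chambers are \emph{adjacent across} a wall $H$ if they contain the two open halves of a ball that is centred on $H$ and meets no other wall.

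Any two chambers are joined by a line segment that avoids the intersections of distinct walls, because these finitely many intersections have codimension two. The segment passes through a \emph{chain} of successively adjacent chambers, and it crosses only walls that separate its endpoints. If the endpoints have the same top, so does every point of the segment.

\begin{theorem}\label{thm:tops}
The PSCC $\varphi$ is tops-only.
\end{theorem}

\begin{proof}
Let $q(u_N)=\sum_{X}\varphi_X(u_N)\,\pi_X\in\mathbb{R}^A$ be the induced lottery on alternatives. The expected utility of $\varphi(u_N)$ for a utility function $w$ is $w\cdot q(u_N)$. By Remark~\ref{rem:sd},
\begin{equation}\label{eq:ic}
u_i\cdot q(u_i,u_{-i})\ \ge\ u_i\cdot q(u_i',u_{-i})\qquad\text{for all } i,\ u_i,\ u_i',\ u_{-i}.
\end{equation}

\medskip\noindent
\textbf{Step 1: $q$ is tops-only on regular profiles.}
Here we may use chambers as arguments of $q$. Suppose agent $i$ moves from $C$ to a chamber $C'$ that is adjacent across $H$, and consider the jump
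\[
J=q(C',u_{-i})-q(C,u_{-i}).
\]
By \eqref{eq:ic}, $w\cdot J\ge0$ for $w\in C'$ and $w\cdot J\le0$ for $w\in C$. Hence $w\cdot J=0$ on a non-empty open part of $H$, and so $J$ lies on the line $H^\perp$.

Now let another agent $j$ move from $G$ to a chamber $G'$ that is adjacent across a wall $K\ne H$. Displaying only the reports of $i$ and $j$, the resulting change in $J$ is
\begin{multline*}
\bigl[q(C',G')-q(C,G')\bigr]-\bigl[q(C',G)-q(C,G)\bigr]\\
=\bigl[q(C',G')-q(C',G)\bigr]-\bigl[q(C,G')-q(C,G)\bigr].
\end{multline*}
The left side is a difference of two jumps of $i$, so it lies in $H^\perp$. The right side is a difference of two jumps of $j$, so it lies in $K^\perp$. These lines are distinct, so both sides are zero. Thus $J$ does not change when other agents cross walls other than $H$.

Suppose that $C$ and $C'$ have the same top $a$. Move each $j\ne i$, along a chain, to whichever of $C$ and $C'$ is on her side of $H$. None of them crosses $H$, so $J$ is unchanged. Now all agents have top $a$, and unanimity gives $J=e_a-e_a=0$. Any two chambers with top $a$ are joined by a chain of chambers with top $a$, so Step 1 follows.

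\medskip\noindent
\textbf{Step 2: $q$ is tops-only on all profiles.}
Fix the tops, and let $\bar q$ be the value of $q$ at the regular profiles with these tops. We show that $q(u_N)=\bar q$ by induction on the number of non-regular entries of $u_N$. Let $u_i$ be such an entry, and put $d=\bar q-q(u_N)$. Every regular $w$ near $u_i$ has the same top as $u_i$, so $q(w,u_{-i})=\bar q$ by the induction hypothesis. Then \eqref{eq:ic} gives
\[
w\cdot d\ \ge\ 0\ \ge\ u_i\cdot d .
\]
Since regular vectors are dense, the linear function $w\mapsto w\cdot d$ has a local minimum at $u_i$. Hence $d=0$.

\medskip\noindent
\textbf{Step 3: $\varphi$ is tops-only.}
Let $w$ be regular, and let $u_i$ be any utility function with the same top. The lottery $\varphi(w,u_{-i})$ dominates $\varphi(u_i,u_{-i})$ under the order of $w$, which has no ties. By Step 2, the two lotteries have the same expected utility for $w$. By Remark~\ref{rem:sd}, they are equal.
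\end{proof}

We may now speak of an agent \emph{switching from $a$ to $b$}, meaning that her top changes from $a$ to $b\ne a$ while the other reports stay fixed. For such a switch, partition $\A$ into the following \emph{blocks}:
\begin{itemize}
\item the family $\{\{a\},\{a,b\},\{b\}\}$;
\item if $\lambda(a)=\lambda(b)$, the pairs $\{Z\cup\{a\},Z\cup\{b\}\}$ with $\emptyset\ne Z\subseteq A\setminus\{a,b\}$;
\item each remaining set by itself.
\end{itemize}
Note that any two sets in the same block agree outside $\{a,b\}$.

\begin{lemma}\label{lem:switch}
When an agent switches from $a$ to $b$,
\begin{enumerate}[(i)]
\item the total probability of each block is unchanged, and
\item for every $Z\subseteq A\setminus\{a,b\}$, the probability of $Z\cup\{a\}$ does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $w$ with $w(a)=w(b)>w(c)$ for all $c\notin\{a,b\}$ form a non-empty open part of the wall $H=(e_a-e_b)^\perp$. Choose one that lies on no other wall, and rank sets by $w\cdot\pi_X$.

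Two sets $X,Y$ are tied exactly when $\pi_X-\pi_Y$ is a multiple of $e_a-e_b$, that is, when $\pi_X$ and $\pi_Y$ agree outside $\{a,b\}$. This means that $X\setminus\{a,b\}=Y\setminus\{a,b\}=:Z$, and that either $Z=\emptyset$ or $\lambda(X)=\lambda(Y)$. Among $Z$, $Z\cup\{a\}$, $Z\cup\{b\}$ and $Z\cup\{a,b\}$, only the middle two can have equal weight. So the indifference classes of $w$ are precisely the blocks.

For small $\varepsilon>0$, the vectors $u=w+\varepsilon e_a$ and $u'=w+\varepsilon e_b$ are utility functions with tops $a$ and $b$, and both preserve all strict comparisons of $w$. By Theorem~\ref{thm:tops}, we may assume that the agent moves from $u$ to $u'$. Every upper contour set of $w$ is an upper contour set of both $u$ and $u'$. Strategy-proofness in both directions shows that its probability is unchanged, and taking differences gives (i).

Under $u$, the set $Z\cup\{a\}$ is the unique best member of its block. Together with the higher blocks, it therefore forms an upper contour set of $u$. Strategy-proofness and (i) give (ii).
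\end{proof}

The next theorem describes the rule in terms of one function of coalitions. In its proof, agents always switch one at a time.

\begin{theorem}\label{thm:v}
\begin{enumerate}[(i)]
\item If $\varphi_X(R_N)>0$, then every member of $X$ is the top of some agent, and $|X|\le2$. If moreover $\lambda$ is not uniform, then $|X|=1$.
\item There is a function $v:2^N\to[0,1]$, with $v(\emptyset)=0$ and $v(N)=1$, such that at every profile
\begin{equation}\label{eq:v}
\sum_{X\subseteq B}\varphi_X(R_N)=v(N_B)\qquad\text{for all }B\in\A .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $c$ is nobody's top, and let all agents switch to one alternative $b\ne c$. No switch involves $c$, so the sets in a block either all contain $c$ or all omit it. By Lemma~\ref{lem:switch}, the probability that the selected set contains $c$ never changes. At the end it is zero, by unanimity.

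Next, suppose that $X$ is a block by itself for a switch from some $a\in X$ to some $b$. Let all agents with top $a$ switch to $b$. This leaves $\varphi_X$ unchanged and makes $a$ nobody's top, so $\varphi_X=0$. If $|X|\ge3$, this applies with any two distinct $a,b\in X$. If $|X|=2$ and $\lambda$ is not uniform, it applies with any $a\in X$ and $b\notin X$ such that $\lambda(a)\ne\lambda(b)$. Such a pair exists because $m\ge3$.

(ii) The set $\{x\}$ is a block by itself for every switch not involving $x$. Hence $\varphi_{\{x\}}(R_N)=v_x(N_x)$ for some function $v_x:2^N\to[0,1]$. We have $v_x(\emptyset)=0$ by (i), and $v_x(N)=1$ by unanimity.

Given $B$ and $x\in B$, let all agents in $N_B\setminus N_x$ switch to $x$. Each switch is between two members of $B$, so the sets in a block are either all contained in $B$ or none is. The left side of \eqref{eq:v} is therefore unchanged. At the end, by (i), it equals the probability of $\{x\}$. Thus, at the original profile,
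\[
\sum_{X\subseteq B}\varphi_X(R_N)=v_x(N_B)\qquad\text{for every }x\in B .
\]
Take $B=\{x,y\}$. Every coalition occurs as $N_B$, since the remaining agents can be given a third top. Hence $v_x=v_y$, and this common function is $v$.
\end{proof}

Applying \eqref{eq:v} to sets of size one and two, we obtain the whole rule. For distinct $x,y$,
\begin{equation}\label{eq:form}
\varphi_{\{x\}}=v(N_x),\qquad
\varphi_{\{x,y\}}=v(N_x\cup N_y)-v(N_x)-v(N_y),\qquad
\varphi_X=0\ \text{ if }|X|\ge3 .
\end{equation}

\section{Characterization on $\du$}\label{sec:du}

\begin{definition}
A PSCC is \textbf{random dictatorial} if there are weights $\epsilon_i\ge0$, summing to one, such that it draws agent $i$ with probability $\epsilon_i$ and selects $\{\tau(R_i)\}$.
\end{definition}

The case $\D=\du$ of the following theorem is the first row of Table~\ref{tab}.

\begin{theorem}\label{thm:du}
Let $\dl\subseteq\D\subseteq\du$ for some non-uniform assessment $\lambda$. A PSCC $\varphi$ on $\D$ is unanimous and strategy-proof if and only if it is random dictatorial.
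\end{theorem}

\begin{proof}
(\emph{If part}) Unanimity is clear. A truthful agent obtains her best set whenever she is drawn, and her report has no effect otherwise.

(\emph{Only-if part}) Apply Theorem~\ref{thm:v} to the restriction of $\varphi$ to $\dl^n$. Any two disjoint coalitions $S,T$ occur as $N_x,N_y$, and two-element sets have probability zero. So \eqref{eq:form} gives $v(S\cup T)=v(S)+v(T)$. Hence $\varphi$ agrees on $\dl^n$ with the random dictatorship $\rho$ whose weights are $\epsilon_i=v(\{i\})$.

We show that $\varphi(R_N)=\rho(R_N)$ on $\D^n$ by induction on the number of entries of $R_N$ outside $\dl$. Let $R_i$ be such an entry, with top $a$. By the induction hypothesis, $\varphi(R_i',R_{-i})=\rho(R_N)$ for every $R_i'\in\dl$ with top $a$. Strategy-proofness at $R_i$ gives $\varphi_{\{a\}}(R_N)\ge\rho_{\{a\}}(R_N)$. For $b\ne a$, choose $R_i'$ with top $a$ and bottom $b$. An agent of type $R_i'$ minimizes the probability of $\{b\}$ by being truthful, so $\varphi_{\{b\}}(R_N)\ge\rho_{\{b\}}(R_N)$. The numbers $\rho_{\{x\}}(R_N)$ sum to one, so $\varphi(R_N)=\rho(R_N)$.
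\end{proof}

\section{Characterization on $\de$}\label{sec:de}

Let $\varphi$ be unanimous and strategy-proof on $\de$, and let $v$ be given by Theorem~\ref{thm:v}. Apply \eqref{eq:v} to $B=\{x,y,z\}$, and evaluate its left side by \eqref{eq:form}. With $(S,T,U)=(N_x,N_y,N_z)$, we get
\begin{equation}\label{eq:three}
v(S\cup T\cup U)=v(S\cup T)+v(S\cup U)+v(T\cup U)-v(S)-v(T)-v(U).
\end{equation}
Pairwise disjoint coalitions $S,T,U$ arise in this way whenever their union is $N$. If $m\ge4$ they always do, because the remaining agents can be given a fourth top. This accounts for the two cases below.

\subsection{The case $m\ge4$ or $n\le3$}

\begin{definition}
A PSCC is \textbf{random bi-dictatorial} if there are weights $\beta_{ij}\ge0$ for $1\le i\le j\le n$, summing to one, such that it draws $(i,j)$ with probability $\beta_{ij}$ and selects $\{\tau(R_i),\tau(R_j)\}$.
\end{definition}

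\begin{theorem}\label{thm:bi}
Let $m\ge4$ or $n\le3$. A PSCC $\varphi$ on $\de$ is unanimous and strategy-proof if and only if it is random bi-dictatorial.
\end{theorem}

\begin{proof}
(\emph{If part}) Unanimity is clear. When $(i,j)$ is drawn, an agent with utility function $u$ values the selected set at $\frac12\bigl(u(\tau(R_i))+u(\tau(R_j))\bigr)$. Truthful reporting maximizes this value for every draw, which gives dominance.

(\emph{Only-if part}) Put $\beta_{ii}=v(\{i\})$, and $\beta_{ij}=v(\{i,j\})-v(\{i\})-v(\{j\})$ for $i<j$. By \eqref{eq:form}, these are probabilities at suitable profiles, so they are non-negative. Define
\[
\tilde v(W)=\sum_{i,j\in W,\ i\le j}\beta_{ij}\qquad (W\subseteq N).
\]
The function $\tilde v$ satisfies \eqref{eq:three} for all pairwise disjoint $S,T,U$, since each $\beta_{ij}$ has the same coefficient on both sides. Also $v(W)=\tilde v(W)$ for $|W|\le2$. If $|W|\ge3$, split $W$ into three non-empty parts. Identity \eqref{eq:three} holds for $v$ on these parts, because either $m\ge4$, or $n\le 3$ and so $W=N$. Induction on $|W|$ gives $v=\tilde v$.

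In particular, the weights sum to $v(N)=1$. By \eqref{eq:form}, $\varphi_{\{x\}}$ is the total weight of the pairs within $N_x$, and $\varphi_{\{x,y\}}$ is the total weight of the pairs with one member in $N_x$ and one in $N_y$. This is the random bi-dictatorial rule with weights $\beta_{ij}$.
\end{proof}

\subsection{The case $m=3$}

\begin{definition}
A \textbf{coalition weight function} is a map $v:2^N\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item Normalization: $v(\emptyset)=0$ and $v(N)=1$.
\item Monotonicity: $v(S)\le v(T)$ whenever $S\subseteq T$.
\item Supermodularity: $v(S\cup T)+v(S\cap T)\ge v(S)+v(T)$ for all $S,T$.
\item Partition balance: \eqref{eq:three} holds for every partition $(S,T,U)$ of $N$.
\end{enumerate}
For $m=3$, the \textbf{coalition-weighted rule} of $v$ is the rule defined by \eqref{eq:form}.
\end{definition}

Partition balance is automatic when a part is empty, so it does not matter whether empty parts are allowed. The numbers in \eqref{eq:form} are non-negative by (i) and (iii), and they sum to one by (i) and (iv). Thus a coalition-weighted rule is a PSCC.

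Write $\partial_i(S)=v(S\cup\{i\})-v(S)$. Monotonicity and supermodularity together are equivalent to
\begin{equation}\label{eq:marg}
0\le\partial_i(S)\le\partial_i(S\cup U)\qquad\text{for all $i$ and all disjoint }S,U\subseteq N\setminus\{i\}.
\end{equation}
Indeed, the first inequality is monotonicity, and the second is supermodularity for $S\cup\{i\}$ and $S\cup U$. Conversely, add the members of $T\setminus S$ one at a time to both $S\cap T$ and $S$. Summing the second inequality over these steps gives $v(T)-v(S\cap T)\le v(S\cup T)-v(S)$.

\begin{theorem}\label{thm:cw}
Let $m=3$. A PSCC $\varphi$ on $\de$ is unanimous and strategy-proof if and only if it is a coalition-weighted rule.
\end{theorem}

\begin{proof}
In either direction, $\varphi$ is a PSCC of the form \eqref{eq:form} with $v$ normalized and partition balanced. In particular, it is unanimous and tops-only. It remains to show that such a PSCC is strategy-proof if and only if \eqref{eq:marg} holds.

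Label the alternatives $a,b,c$ in any order, and let $S,T,U$ be the sets of agents other than $i$ with tops $a,b,c$. Let $p$ and $p'$ be the outcomes when $i$ has top $a$ and top $b$, and let $\delta_X$ be the point mass at $X$. Then
\begin{equation}\label{eq:flow}
\begin{split}
p-p'={}&\partial_i(S)\,\bigl(\delta_{\{a\}}-\delta_{\{a,b\}}\bigr)+\partial_i(T)\,\bigl(\delta_{\{a,b\}}-\delta_{\{b\}}\bigr)\\
&+\bigl(\partial_i(S\cup U)-\partial_i(S)\bigr)\bigl(\delta_{\{a,c\}}-\delta_{\{b,c\}}\bigr).
\end{split}
\end{equation}
Every coordinate except $\{b,c\}$ is read off from \eqref{eq:form}, and that coordinate follows because $p$ and $p'$ both have total mass one.

If $\varphi$ is strategy-proof, Lemma~\ref{lem:switch}(ii) with $Z=\emptyset$ and $Z=\{c\}$ shows that the first and third coefficients in \eqref{eq:flow} are non-negative. This is \eqref{eq:marg}.

Conversely, \eqref{eq:marg} makes all three coefficients non-negative. An agent with top $a$ prefers $\{a\}$ to $\{a,b\}$, $\{a,b\}$ to $\{b\}$, and $\{a,c\}$ to $\{b,c\}$. Hence $p$ dominates $p'$ under her order.
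\end{proof}

The if part of Theorem~\ref{thm:bi} holds for all $m$ and $n$, so for $m=3$ every random bi-dictatorial rule is coalition-weighted. KKS show by an example that the converse fails. The following one is quick to check and covers every $n\ge4$.

\begin{example}\label{ex}
Let $m=3$ and $n\ge4$. Let $v(S)$ be $0,0,0,\frac12,1$ when $S$ contains $0,1,2,3,4$ of the first four agents, respectively. The increments $0,0,\frac12,\frac12$ are non-negative and non-decreasing, so \eqref{eq:marg} holds. Partition balance is automatic if some part contains none of the four agents. Otherwise they are split as $2+1+1$, and \eqref{eq:three} reads $1=\frac12+\frac12$. So $v$ is a coalition weight function.

Its rule gives probability zero to $\{x\}$ whenever $|N_x|\le2$. A random bi-dictatorial rule gives $\{x\}$ probability at least $\beta_{ij}$ when $N_x=\{i,j\}$, and some $\beta_{ij}$ is positive. Hence the rule of $v$ is not random bi-dictatorial. \hfill$\square$
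\end{example}

\section{Discussions}\label{sec:disc}

\subsection{Where the simplification comes from}

Step 1 of Theorem~\ref{thm:tops} works with $q$ rather than $\varphi$ for a reason. Many pairs of sets are tied on the same wall, so a jump of $\varphi$ can have many directions, and the possible directions for two different walls can overlap. A jump of $q$ has only one possible direction. Stochastic dominance then recovers $\varphi$ in Step 3. No particular ranking of all the sets has to be constructed, and Theorems~\ref{thm:tops} and~\ref{thm:v} hold for all $n$, $m$ and $\lambda$ at once. For uniform $\lambda$, Theorem~\ref{thm:tops} and Theorem~\ref{thm:v}(i) together are Theorem 2 of KKS.

\subsection{Common assessments}

The difference between the two domains comes from one line in the list of blocks: $\{a,c\}$ and $\{b,c\}$ can exchange probability only if $\lambda(a)=\lambda(b)$. Theorem~\ref{thm:du} with $\D=\dl$ shows that the uniform assessment is the only common assessment under which a set of two alternatives can be selected. In particular, a deterministic unanimous and strategy-proof rule on $\dl$ is dictatorial for every non-uniform $\lambda$, in agreement with the result of \citet{rodriguez} for generic assessments.

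\end{document}
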